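\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{mathrsfs}
\usepackage{hyperref}
\renewcommand{\thesection}{\arabic{section}}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Gravitomagnetism in Quantum Mechanics Beyond All Post-Newtonian Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Schroedinger equation with a self-adjoint Hamiltonian for a charged spin zero particle in gravitational and electromagnetic fields that may be strong and time dependent. The fields are assumed to be analytic in time in a strip of half-width $\tau$, and to leave a gap between particle and antiparticle energies. The Klein-Gordon equation is then equivalent to two Schroedinger equations with a bounded coupling, whose norm in the post-Newtonian regime is at most $Cmc^2\exp(-2mc^2\tau/\hbar)$. The bound is uniform in the momentum, and the one-particle equation remains accurate for exponentially long times. A solvable example shows that no other choice of wave function can improve the exponent. We recover the Adler-Chen equation, in Hermitian form, from the first terms in the expansion of the Hamiltonian, and give an explicit bound on the mixing of particles and antiparticles by a strong gravitomagnetic field.
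\end{abstract}

\maketitle

\section{Introduction}

The dragging of inertial frames by a rotating mass has been measured with orbiting satellites and gyroscopes \cite{drag}. To predict the corresponding effect on a quantum system one needs a Schroedinger equation, which must be extracted from a relativistic wave equation. Adler and Chen did this for a charged spin zero particle \cite{AC}, and later, with Varani, for spin 1/2 \cite{ACV}. They rewrote the Klein-Gordon equation in what they call Schroedinger equation form (SEF), and found that the gravitomagnetic potential couples to the kinematic momentum through a term $\vec h\cdot\vec\Pi$. Their main result, Eq.~(5.1) of Ref.~\cite{AC}, is of first order in the gravitational field, requires both the source and the particle to move slowly, and retains a second time derivative.

Much is known about formal expansions of this kind. The expansion in $1/c$ of Refs.~\cite{KS,Lam} was extended to arbitrary order by Schwartz and Giulini \cite{SG}, and given a geometric form by Hartong et al.\ \cite{HHOP}; a recent second order calculation is in Ref.~\cite{Zou}. Silenko obtained an approximate relativistic Hamiltonian for a general metric, which is exact when the fields obey a commutation condition \cite{Sil}. Most proofs of error bounds concern time independent fields \cite{static,Pachon}. For time dependent fields the closest result is that of Hassell, Jia, Sussman and Vasy \cite{HJSV}, who prove that the Newtonian Schroedinger equation has an error $O(c^{-2})$ for smooth decaying data. They point out a basic difficulty: there is then no canonical separation into particles and antiparticles. Any truncated expansion in $1/c$ also requires a smooth wave function, since it is an expansion in the momentum.

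In this work we determine how accurate a one-particle Schroedinger equation can be when the fields are analytic in time. We construct a self-adjoint Hamiltonian that includes all orders in the fields and in the velocity. It is fixed at each time by the fields near that time. Its error, in operator norm, is exponentially small in $mc^2$, and we show that the exponent is the best possible. No symmetry and no analyticity in space is needed.

We proceed by solving a boundary value problem in imaginary time, and several ingredients are borrowed. The separation of frequencies by an operator Riccati equation is due to Junker and to G\'erard and Wrochna \cite{Ric}. G\'erard and Wrochna also used a Dirichlet problem in imaginary time to define quantum states \cite{GW}, and the two constructions are known to agree up to smoothing operators \cite{GMW}. Those results concern high momenta at fixed mass. Exponential accuracy is familiar from adiabatic theory \cite{adia,Joye}, but to our knowledge the precise exponent is available there only for self-adjoint generators or finite matrices; the Klein-Gordon generator is neither. The new step here is an exact formula for the error in the Riccati equation, Eq.~\eqref{defect}, together with its sharp estimate. The main result is Eqs.~\eqref{SEF}, \eqref{main} and \eqref{error} of section 4, and a reader concerned only with weak fields will find its post-Newtonian form in Eqs.~\eqref{mainPN} and \eqref{HGEM}.

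The gravitational and electromagnetic fields are external and classical throughout. They are also bounded, so point sources are excluded, and the gap that we assume excludes horizons and ergoregions.

\section{Time dependent gravitational and electromagnetic fields}

In this section we bring the Klein-Gordon equation to a convenient form and state our assumptions. We set $\hbar=1$, keep $c$, and write $\mu=mc^2$ for the rest energy. The metric on $\mathbb R\times\mathbb R^3$ is
\begin{align}
ds^2=N^2c^2dt^2-\gamma_{jl}(dx^j-h^jdt)(dx^l-h^ldt).\label{metric}
\end{align}
The gravitomagnetic potential $\vec h$ is the frame dragging velocity. The weak field metric of Ref.~\cite{AC} is obtained by linearizing with $N^2=1+2\phi/c^2$ and $\gamma_{jl}=(1-2\phi/c^2)\delta_{jl}$.

Let $V$ be the electric potential energy, $\vec p=-i\nabla$, $\vec\Pi=\vec p-e\vec A$, $D_t=\partial_t+iV$, $D_j=i\Pi_j$ and $\rho=\sqrt{\det\gamma}/N$. The minimally coupled Klein-Gordon equation is
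\begin{align}
(D_t+D_jh^j)\rho(D_t+h^lD_l)\varphi+c^2\Pi_j\rho N^2\gamma^{jl}\Pi_l\varphi+\mu^2\rho N^2\varphi=0.\label{KG}
\end{align}
As in Ref.~\cite{Sil} we rescale the field, $u=\rho^{1/2}\varphi$, and define
\begin{align}
W=V+\tfrac12(\vec h\cdot\vec\Pi+\vec\Pi\cdot\vec h),\qquad
\sigma=\frac{\dot\rho+\nabla\cdot(\rho\vec h)}{2\rho}.
\end{align}
After division by $\rho^{1/2}$ the first term of Eq.~\eqref{KG} is $(\partial_t+iW+\sigma)(\partial_t+iW-\sigma)u$. Hence Eq.~\eqref{KG} is exactly
\begin{align}
(i\partial_t-W)^2u=Qu,\qquad
Q=c^2\rho^{-1/2}\Pi_j\rho N^2\gamma^{jl}\Pi_l\rho^{-1/2}+\mu^2N^2-\sigma^2-\dot\sigma-\vec h\cdot\nabla\sigma .\label{WQ}
\end{align}
With $v=(i\partial_t-W)u$ this becomes
\begin{align}
i\dot u=Wu+v,\qquad i\dot v=Qu+Wv.\label{first}
\end{align}
Both $W$ and $Q$ are Hermitian in the ordinary scalar product of $L^2(\mathbb R^3)$, and the conserved charge is $2\re\ip{u}{v}$.

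We denote the Sobolev spaces by $\Hs^r$ and their intersection by $\Hs^\infty$. Operator identities are understood on $\Hs^\infty$. The free particle energy is $\Lambda=(\mu^2+c^2p^2)^{1/2}$. We make three assumptions.

(i) \emph{Analyticity.} The functions $N^2$, $\gamma^{jl}$, $\rho^{\pm1/2}$, $\vec h$, $V$ and $\vec A$ extend holomorphically to complex times $z$ with $|\im z|<\tau$, where $\mu\tau\ge1$. They are smooth on the closed strip, and each of their derivatives in $z$ and $\vec x$ is bounded there. Since the fields are real for real time, $W(z)^\dagger=W(\bar z)$ and $Q(z)^\dagger=Q(\bar z)$. We write $W=W_1+iW_2$ with $W_1$ and $W_2$ Hermitian.

(ii) \emph{Size.} There is a number $M\geq1$ such that throughout the strip
\begin{align}
\|Wf\|\le M\|\Lambda f\|,\qquad |\ip{g}{Qf}|\le M\|\Lambda g\|\,\|\Lambda f\|,\label{size}
\end{align}
and the same bounds hold for $\mu^{-1}\partial_zW$ and $\mu^{-1}\partial_zQ$. This only names a constant, since (i) implies that some $M$ exists.

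(iii) \emph{Gap.} There are a number $0<\eta\le1$ and a continuous function $E(s)$, with $\eta\mu\le E(s)\le M\mu$, such that for $z=t-is$, all real $t$, $0\le s\le\tau$, and both signs,
\begin{align}
\re\ip{f}{Qf}-\|(W_1\pm E(s))f\|^2\ge\eta\|c\vec pf\|^2.\label{gap}
\end{align}

For time independent fields Eq.~\eqref{gap} implies that there is no energy level between $-E$ and $E$. In sections 5 and 7 we verify it for post-Newtonian fields and for strong fields. Averaging over the two signs gives the useful consequence
\begin{align}
\re\ip{f}{Qf}-\|W_1f\|^2\ge\eta\|c\vec pf\|^2+E^2\|f\|^2\ge\eta^2\|\Lambda f\|^2.\label{coer}
\end{align}
In sections 3 and 4 the letter $C$ stands for positive constants that depend only on $M$ and $\eta$.

\section{Particle states and imaginary time}

A one-particle theory results if $v$ can be expressed in terms of $u$, as $v=K(t)u$. By Eq.~\eqref{first} such a relation is preserved in time when the operator
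\begin{align}
R=Q-K^2-i\dot K+[W,K]\label{R}
\end{align}
vanishes. Here we construct a $K$ for which $R$ is exponentially small. The idea is that particle waves decay in the direction of negative imaginary time, while antiparticle waves grow.

Fix $t$, and evaluate $W$ and $Q$ at $z=t-is$. On this line Eq.~\eqref{first} becomes a system for a pair $X=(U,P)$, on which we impose boundary conditions,
\begin{align}
X'=-\mathsf HX,\qquad \mathsf H=\begin{pmatrix}W&1\\Q&W\end{pmatrix},\qquad U(0)=f,\quad U(\tau)=0.\label{BVP}
\end{align}
A prime denotes $\partial_s$. We define
\begin{align}
K(t)f=P(0),\qquad S=\tfrac12(K+K^\dagger).\label{K}
\end{align}

We first show that Eq.~\eqref{BVP} has a unique solution. Let $\Xs$ be the Hilbert space of functions with $U(\tau)=0$ and finite norm $\|U\|_\Xs^2=\int_0^\tau(\|U'\|^2+\|\Lambda U\|^2)ds$, and let $\Xs_0$ be the subspace with $U(0)=0$. Define the form
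\begin{align}
b(\Phi,U)=\int_0^\tau\left[\ip{\Phi'-W^\dagger\Phi}{U'+WU}+\ip{\Phi}{QU}\right]ds .
\end{align}
Since $P=-U'-WU$, an integration by parts shows that a solution obeys
\begin{align}
b(\Phi,U)=\ip{\Phi(0)}{Kf}\quad\text{for all }\Phi\in\Xs.\label{weak}
\end{align}
By Eq.~\eqref{size} the form is bounded on $\Xs$. The vectors $U'-W^\dagger U$ and $U'+WU$ are the difference and the sum of $U'+iW_2U$ and $W_1U$, so
\begin{align}
\re b(U,U)=\int_0^\tau\left[\|U'+iW_2U\|^2+\re\ip{U}{QU}-\|W_1U\|^2\right]ds.\label{reb}
\end{align}
By Eqs.~\eqref{size} and \eqref{coer} this is at least $C^{-1}\|U\|_\Xs^2$.

The function $Jf=(1-s/\tau)e^{-s\Lambda}f$ has the required boundary values, and $\|Jf\|_\Xs\le C\|\Lambda^{1/2}f\|$ because $\Lambda\ge1/\tau$. The Lax-Milgram theorem therefore gives a unique $U\in Jf+\Xs_0$ with $b(\Phi,U)=0$ for all $\Phi\in\Xs_0$, and $\|U\|_\Xs\le C\|\Lambda^{1/2}f\|$. Conversely $\|\Lambda^{1/2}f\|^2=-2\re\int_0^\tau\ip{U'}{\Lambda U}ds\le\|U\|_\Xs^2$. Taking $\Phi=Jg$ and $\Phi=U$ in Eq.~\eqref{weak} we obtain
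\begin{align}
\|\Lambda^{-1/2}K\Lambda^{-1/2}\|\le C,\qquad C^{-1}\Lambda\le S\le C\Lambda.\label{Kbounds}
\end{align}

By (i) the form $b$ depends smoothly, with bounded derivatives, on $t$ and on a spatial translation of the fields. The same is then true of its inverse on $\Xs_0$, and so of $U$ and of $\Lambda^{-1/2}K\Lambda^{-1/2}$. For $f\in\Hs^\infty$ the translations supply all spatial derivatives of $U$, and the differential equation supplies those in $s$. Thus $X$ is a smooth function of $(t,s)$ with values in $\Hs^\infty$, up to the end points. This justifies Eq.~\eqref{weak} and the calculations that follow.

We also need the mirror problem on the line $t+is$. Its solution $\tilde X=(\tilde U,\tilde P)$ obeys
\begin{align}
\tilde U'=W^\dagger\tilde U+\tilde P,\qquad \tilde P'=Q^\dagger\tilde U+W^\dagger\tilde P,\qquad \tilde U(0)=g,\quad\tilde U(\tau)=0 .
\end{align}
This is Eq.~\eqref{BVP} with $(W,Q,P)$ replaced by $(-W^\dagger,Q^\dagger,-\tilde P)$, and Eqs.~\eqref{size} and \eqref{gap} are unchanged by that replacement. For any smooth pair $Y=(Y_1,Y_2)$ define $q(Y)=\ip{\tilde U}{Y_2}+\ip{\tilde P}{Y_1}$. Differentiation gives
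\begin{align}
\frac{d}{ds}\,q(Y)=q(Y'+\mathsf HY).\label{q}
\end{align}
In particular $q(X)$ is constant. It vanishes at $s=\tau$, so $\tilde P(0)=-K^\dagger g$.

Now we use analyticity. The operator $L=i\partial_t+\partial_s$ annihilates every holomorphic function of $t-is$, so it commutes with $\mathsf H$. Therefore $LX$, computed with $f$ fixed, solves the differential equation in Eq.~\eqref{BVP}, and $q(LX)$ is also constant. At $s=0$ we have
\begin{align}
LU=-(W+K)f,\qquad LP=(i\dot K-Q-WK)f,
\end{align}
which gives $q(LX)=-\ip{g}{Rf}$. At $s=\tau$ we have $\tilde U=0$ and $LU=-P$. Equating the two values of $q(LX)$ yields the exact formula
\begin{align}
\ip{g}{Rf}=\ip{\tilde P(\tau)}{P(\tau)}.\label{defect}
\end{align}
Thus $R$ is a product of two amplitudes, each of which has decayed over the whole distance $\tau$.

To measure the decay we use an exponential weight, in the manner of Agmon \cite{Agmon}. Let $\theta(s)=\int_0^sE(s_1)ds_1$ and $\hat U=e^\theta U$, and take $\Phi=e^{2\theta}U$ in Eq.~\eqref{weak}. The left side becomes $b(\hat U,\hat U)$ with $W$ replaced by $W-E$. Equations \eqref{reb} and \eqref{gap} then give
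\begin{align}
\int_0^\tau\left[\|\hat U'+iW_2\hat U\|^2+\eta\|c\vec p\,\hat U\|^2\right]ds\le\ip{f}{Sf}.\label{agmon}
\end{align}
Consider the final interval $I=[\tau-1/\mu,\tau]$. Since $W_2$ is Hermitian, $\|\hat U\|$ changes at a rate no greater than $\|\hat U'+iW_2\hat U\|$, and it vanishes at $s=\tau$. Hence
\begin{align}
\mu^2\int_I\|\hat U\|^2ds\le\int_I\|\hat U'+iW_2\hat U\|^2ds ,
\end{align}
so that Eq.~\eqref{agmon} also controls $\int_I\|\Lambda\hat U\|^2ds$. Moreover $e^\theta P=-(\hat U'+iW_2\hat U)-(W_1-E)\hat U$, and $\theta(s)\ge\theta(\tau)-M$ on $I$. It follows that
\begin{align}
\int_I\left(\|P\|^2+\|\Lambda U\|^2\right)ds\le Ce^{-2\theta(\tau)}\ip{f}{Sf}.\label{layer}
\end{align}
The mirror solution obeys the same bound with $f$ replaced by $g$; it uses the other sign in Eq.~\eqref{gap}.

It remains to pass from an average over $I$ to the end point, which we do with an identity of Rellich type. Put
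\begin{align}
\mathcal E(s)=q(\mathsf HX)=\ip{\tilde U}{QU+WP}+\ip{\tilde P}{WU+P}.
\end{align}
By Eq.~\eqref{defect}, $\mathcal E(\tau)=\ip{g}{Rf}$, and by Eq.~\eqref{q}, $\mathcal E'=q(\mathsf H'X)$. Assumption (ii) thus gives
\begin{align}
\mu|\mathcal E|+|\mathcal E'|\le C\mu\,(\|\tilde P\|+\|\Lambda\tilde U\|)(\|P\|+\|\Lambda U\|).
\end{align}
Since $|\mathcal E(\tau)|\le\int_I(\mu|\mathcal E|+|\mathcal E'|)ds$, the Schwarz inequality and Eq.~\eqref{layer} imply
\begin{align}
|\ip{g}{Rf}|\le C\mu\,e^{-2\theta(\tau)}\ip{g}{Sg}^{1/2}\ip{f}{Sf}^{1/2}.\label{Rbound}
\end{align}

\section{Schroedinger equation form (SEF) and its accuracy}

In this section we use $K$ to obtain the Schroedinger equation. A solution with $v=Ku$ has charge $2\ip{u}{Su}$, so its wave function must be renormalized by the operator
\begin{align}
Z=(2S)^{1/2}.
\end{align}
This is well defined, since by Eq.~\eqref{Kbounds} $S$ is a positive closed form on $\Hs^{1/2}$.

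We first check that $Z$ can be differentiated and multiplied freely. Let $\As^0$ be the set of families $F(t)$ of bounded operators for which $e^{i\vec a\cdot\vec p}F(t)e^{-i\vec a\cdot\vec p}$ is smooth in $(t,\vec a)$ in norm, with each derivative bounded. The derivatives in $\vec a$ are repeated commutators with $\vec p$. The set $\As^0$ is closed under products and adjoints, and contains $F^{-1}$ whenever that inverse is uniformly bounded. By the Leibniz rule, duality and interpolation, its elements are bounded on every $\Hs^r$. The identity
\begin{align}
\Lambda^2F\Lambda^{-2}=F+c^2\left(2[p_j,F]p_j+[p_j,[p_j,F]]\right)\Lambda^{-2}\label{conj}
\end{align}
shows in the same way that $\Lambda^nF\Lambda^{-n}\in\As^0$ for all real $n$. So the sets $\As^n=\Lambda^n\As^0$ are closed under adjoints, and orders add in products. We have $W\in\As^1$ and $Q\in\As^2$, and section 3 shows that $K\in\As^1$.

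The operators $F_\lambda=(\Lambda+\lambda)^{-1/2}(2S+\lambda)(\Lambda+\lambda)^{-1/2}$ lie in $\As^0$ and are bounded below, both uniformly in $\lambda>0$. Hence $F_\lambda^{-1}\in\As^0$ uniformly. The formula $Z^{-1}=\pi^{-1}\int_0^\infty\lambda^{-1/2}(2S+\lambda)^{-1}d\lambda$ may be written
\begin{align}
\Lambda^{1/4}Z^{-1}\Lambda^{1/4}=\frac1\pi\int_0^\infty\chi(\Lambda/\lambda)\,F_\lambda^{-1}\,\chi(\Lambda/\lambda)\,\frac{d\lambda}{\lambda},\qquad
\chi(x)=\frac{x^{1/4}}{(1+x)^{1/2}}.
\end{align}
Since $\int_0^\infty\chi(x)^2dx/x=\pi$, the Schwarz inequality bounds each derivative of the left side by the supremum of the same derivative of $F_\lambda^{-1}$. Thus $Z^{-1}\in\As^{-1/2}$ and $Z=2SZ^{-1}\in\As^{1/2}$.

We now define the particle and antiparticle wave functions, by a transformation of the Feshbach-Villars type \cite{FV,Ric},
\begin{align}
\psi_+=Z^{-1}(K^\dagger u+v),\qquad \psi_-=Z^{-1}(Ku-v).\label{psi}
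\end{align}
Because $Z^2=K+K^\dagger$, the inverse is $u=Z^{-1}(\psi_++\psi_-)$, $v=KZ^{-1}\psi_+-K^\dagger Z^{-1}\psi_-$, and the charge is $\|\psi_+\|^2-\|\psi_-\|^2$. By Eq.~\eqref{Kbounds}, $\|\psi_+\|^2+\|\psi_-\|^2$ lies within a factor $C$ of the standard Klein-Gordon norm
\begin{align}
\|\Lambda^{1/2}u\|^2+\|\Lambda^{-1/2}v\|^2.\label{norm}
\end{align}
From Eqs.~\eqref{first} and \eqref{R} we find
\begin{align}
i\partial_t(Z\psi_+)=(W+K^\dagger)Z\psi_++R^\dagger u,\qquad
i\partial_t(Z\psi_-)=(W-K)Z\psi_--Ru .
\end{align}
Inserting the expression for $u$ gives the SEF
\begin{align}
i\dot\psi_+=H_+\psi_++\Gamma^\dagger\psi_-,\qquad i\dot\psi_-=H_-\psi_--\Gamma\psi_+,\label{SEF}
\end{align}
where $\Gamma=Z^{-1}RZ^{-1}$ and
\begin{align}
H_+=Z^{-1}(W+K^\dagger)Z-iZ^{-1}\dot Z+\Gamma^\dagger,\qquad
H_-=Z^{-1}(W-K)Z-iZ^{-1}\dot Z-\Gamma .\label{H}
\end{align}

Both Hamiltonians are exactly Hermitian. Indeed, for either sign,
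\begin{align}
Z(H_\pm-H_\pm^\dagger)Z=[W,K+K^\dagger]+K^{\dagger2}-K^2-i(\dot K+\dot K^\dagger)+R^\dagger-R,
\end{align}
and this vanishes by Eq.~\eqref{R}. For self-adjointness we use Nelson's commutator theorem \cite{RS}. It states that a symmetric operator $H$ is essentially self-adjoint on any core of $\Lambda^2$ on which $\|Hf\|$ is bounded by a multiple of $\|\Lambda^2f\|$, and $|\ip{Hf}{\Lambda^2f}-\ip{\Lambda^2f}{Hf}|$ by a multiple of $\|\Lambda f\|^2$. Both conditions hold on $\Hs^\infty$, since $H_\pm\in\As^1$ and
\begin{align}
[\Lambda^2,H_\pm]=c^2\left(p_j[p_j,H_\pm]+[p_j,H_\pm]p_j\right)\in\As^2 .
\end{align}

The propagators exist by the usual energy argument. Replace $H_\pm$ by the bounded Hermitian operator $e^{-\varepsilon p^2}H_\pm e^{-\varepsilon p^2}$. Its commutator with a derivative of order $r$ maps $\Hs^r$ to $L^2$ uniformly in $\varepsilon$, so every Sobolev norm of a solution is bounded on finite time intervals, uniformly in $\varepsilon$. The replacement changes $H_\pm$ by $O(\varepsilon)$ as a map from $\Hs^{r+3}$ to $\Hs^r$. The solutions therefore converge as $\varepsilon\to0$, and define unitary propagators $\mathcal U_\pm(t)$ that preserve $\Hs^\infty$.

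Finally, Eq.~\eqref{Rbound} is precisely a bound on the norm of $\Gamma$. We have thus proved our main result.

\emph{Under assumptions (i) to (iii) the Klein-Gordon equation is equivalent, through Eq.~\eqref{psi}, to the SEF \eqref{SEF}. The Hamiltonians $H_\pm(t)$ are self-adjoint and generate unitary propagators, and for all real $t$}
\begin{align}
\|\Gamma(t)\|\le\kappa\equiv C\,mc^2\exp\left(-2\int_0^\tau E(s)\,ds\right),\label{main}
\end{align}
\emph{where $C$ depends only on $M$ and $\eta$.}

The error of the one-particle equation follows at once. The $n$th term of the Dyson series in $\Gamma$ has norm at most $(\kappa|t|)^n/n!$. Even terms preserve the sign $\pm$ and odd terms reverse it. So for all square integrable data and all times,
\begin{align}
\|\psi_\pm(t)-\mathcal U_\pm(t)\psi_\pm(0)\|\le(\cosh\kappa t-1)\,\|\psi_\pm(0)\|+\sinh(\kappa|t|)\,\|\psi_\mp(0)\|.\label{error}
\end{align}
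In particular a normalized state with $\psi_-(0)=0$ obeys $i\dot\psi_+=H_+\psi_+$ with an error of order $\kappa^2t^2$, for times up to $1/\kappa$, however large its momentum.

Note that no initial time enters Eq.~\eqref{H}. The Hamiltonian at time $t$ depends only on the fields near the segment from $t-i\tau$ to $t+i\tau$, and by analyticity these are fixed by the fields near the real time $t$. For time independent fields we may put $\tau=\infty$. Then $q(LX)$ is both constant and integrable, so $R=0$ and the decoupling is exact, as expected from the theory of stationary spacetimes \cite{Kay}.

\section{Non-relativistic limit}

We now let $c\to\infty$ with $m$ and $\tau$ fixed. We call the fields post-Newtonian if $N^2=1+2\phi/c^2$, if the bounds in (i) hold uniformly in $c$ and also apply to $\phi$, and if $\re\gamma^{jl}\ge\gamma_0\delta^{jl}$ in the strip for some $\gamma_0>0$. The fields may depend on $c$, and neither $\vec h$ nor the spatial curvature need be small. Constants in this section are independent of $c$.

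For such fields $Q=\mu^2+c^2p_jN^2\gamma^{jl}p_l+c^2Q_1$, where $Q_1$ and $W$ are first order operators with uniformly bounded coefficients. So (ii) holds with $M$ independent of $c$. For $0\le E\le\mu$ and large $c$ the left side of Eq.~\eqref{gap} is at least
\begin{align}
&(\mu^2-E^2)\|f\|^2+(\gamma_0c^2-C)\|\vec pf\|^2-Cc^2\|f\|\,(\|f\|+\|\vec pf\|)\notag\\
&\qquad\ge(\mu^2-E^2-C_1c^2)\|f\|^2+\tfrac12\gamma_0\|c\vec pf\|^2 .
\end{align}
Thus (iii) holds with $E=\mu-C_1/m$ and a fixed $\eta$, and Eq.~\eqref{main} becomes
\begin{align}
\|\Gamma(t)\|\le C\,mc^2\,e^{-2mc^2\tau}.\label{mainPN}
\end{align}

To compare with earlier work we expand $H_+$. We write $F=O(\mu^{-n})$ if there is a $d$ such that $F$ and each of its time derivatives map $\Hs^{r+d}$ to $\Hs^r$, for every real $r$, with norm at most a constant times $\mu^{-n}$. This notation respects products and adjoints. All the bounds that define the classes $\As^n$ in section 4 are now uniform in $c$, since this is true of the derivatives of the form $b$, and since $c/\mu$ is bounded in Eq.~\eqref{conj}. An element of $\As^n$ with uniform bounds is $O(\mu^n)$.

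In particular $R=O(\mu^2)$. By Eq.~\eqref{Rbound}, $R$ is also exponentially small as a map from $\Hs^{1/2}$ to $\Hs^{-1/2}$. Interpolation between these two bounds, in the Sobolev index and in the number of time derivatives, shows that $R$ and $\Gamma$ are $O(\mu^{-n})$ for every $n$.

Define
\begin{align}
B=\frac{Q-\mu^2}{2\mu},\qquad \D F=\dot F+i[W,F],\qquad K=\mu+k,\qquad Z=\sqrt{2\mu}\,(1+y).
\end{align}
Here $B=O(1)$ is a second order differential operator, and $\D$ preserves orders. Equation \eqref{R} and the definition of $Z$ read
\begin{align}
(K+\mu)k=2\mu B-i\D k-R,\qquad (2+y)y=\frac{k+k^\dagger}{2\mu}.\label{ky}
\end{align}
The operator $\Lambda^{-1/2}(K+\mu)\Lambda^{-1/2}$ lies in $\As^0$ and its Hermitian part is bounded below, so $(K+\mu)^{-1}=O(\mu^{-1})$. Since $k=O(\mu)$, the first equation improves this to $k=O(1)$. Likewise $Z\ge C^{-1}\Lambda^{1/2}$, because the square root is operator monotone, so $(2+y)^{-1}=O(1)$ and the second equation gives $y=O(\mu^{-1})$. We may now rearrange Eq.~\eqref{ky} as
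\begin{align}
k=B-\frac{k^2+i\D k+R}{2\mu},\qquad y=\frac{k+k^\dagger}{4\mu}-\frac{y^2}{2},
\end{align}
and iterate, gaining one power of $1/\mu$ at each step. The first terms are
\begin{align}
k&=B-\frac{B^2+i\D B}{2\mu}+\frac{2B^3+2i\{B,\D B\}-\D^2B}{4\mu^2}+O(\mu^{-3}),\notag\\
y&=\frac{B}{2\mu}-\frac{3B^2}{8\mu^2}+O(\mu^{-3}).
\end{align}
By Eq.~\eqref{H}, $H_+=\mu+W+(1+y)^{-1}[k^\dagger(1+y)-i\D y]+\Gamma^\dagger$. Since $(1+y)^{-1}=O(1)$ it may be expanded as a geometric series. So $H_+$ has an asymptotic expansion to all orders, whose terms are differential operators independent of $\tau$,
\begin{align}
H_+=\mu+W+B-\frac{B^2}{2\mu}+\frac{4B^3-2\D^2B-i[B,\D B]}{8\mu^2}+O(\mu^{-3}).\label{Hexp}
\end{align}
As a check, the formal unitary transformation $\exp(-i\D B/4\mu^2)$ removes the term in $\D^2B$ and reverses the sign of the commutator. The result agrees to this order with Silenko's Hamiltonian \cite{Sil}.

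For the metric of Adler and Chen we have $\gamma_{jl}=(1-2\phi/c^2)\delta_{jl}$ and $\vec h=O(c^{-2})$. Then $\rho=1-4\phi/c^2+O(c^{-4})$, $\rho N^2\gamma^{jl}=\delta^{jl}+O(c^{-4})$ and $\sigma=O(c^{-2})$, so that
\begin{align}
B=\frac{\Pi^2}{2m}+m\phi+\frac{\{\phi,\Pi^2\}}{mc^2}+O(c^{-4}).
\end{align}
Equation \eqref{Hexp} becomes
\begin{align}
H_+=mc^2+\frac{\Pi^2}{2m}+V+m\phi+\tfrac12(\vec h\cdot\vec\Pi+\vec\Pi\cdot\vec h)
-\frac{\Pi^4}{8m^3c^2}+\frac{3\{\phi,\Pi^2\}}{4mc^2}-\frac{m\phi^2}{2c^2}+O(c^{-4}).\label{HGEM}
\end{align}
This is the Hermitian, first order form of their Eq.~(5.1). Their term $2\phi\Pi^2/m$ appears here with coefficient $3/2$; the difference is carried in their equation by the second time derivative. Hamiltonians of this order are known from formal expansions \cite{Lam,SG}. What we have added is that Eq.~\eqref{HGEM} begins the expansion of a self-adjoint operator whose evolution has the accuracy of Eqs.~\eqref{error} and \eqref{mainPN}.

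\section{Resonant fields and the limit of accuracy}

It is natural to ask whether a different wave function could give a smaller coupling, or none. Consider any linear change of variables that, with its inverse, is bounded uniformly in time in the norm \eqref{norm}. Suppose that it turns the Klein-Gordon equation into a unitary evolution perturbed by an operator of norm at most $\kappa'$. Then no solution can grow faster than a constant times $e^{\kappa't}$. We bound $\kappa'$ from below by exhibiting a growing solution, using the inverse method of von Neumann and Wigner \cite{vNW}.

Take $V=0$, $\vec A=\vec h=0$, and the homogeneous metric
\begin{align}
\gamma_{jl}=N^{2/3}\delta_{jl},\qquad N^2=1+2\epsilon\sin2\mu t-\epsilon^2\cos^4\mu t .\label{example}
\end{align}
Then $\rho=1$, $W=0$ and $Q=\mu^2N^2+c^2N^{4/3}p^2$. Two differentiations show that at zero momentum the equation $\ddot u+\mu^2N^2u=0$ has the solution
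\begin{align}
u=\cos\mu t\,\exp\left(\epsilon\mu\int_0^t\cos^2\mu t_1\,dt_1\right).
\end{align}
At times $t$ that are multiples of $\pi/\mu$ its Cauchy data equal the initial data times $\pm e^{\epsilon\mu t/2}$. The propagator acts by multiplication with a continuous matrix function of $\vec p$, so its norm is no less than the norm of that matrix at $\vec p=0$. Therefore
\begin{align}
\kappa'\ge\tfrac12\epsilon\mu .\label{lower}
\end{align}

First choose $\epsilon=e^{-2\mu\tau}/10$. At $z=t-is$ we have $|N^2-1|\le3\epsilon e^{2\mu s}\le0.3$ and $|\partial_zN^2|\le\mu$. The assumptions of section 2 hold with $M=2$, $\eta=1/2$ and $E(s)=\mu(1-3\epsilon e^{2\mu s})$. Since $\int_0^\tau E\,ds\ge\mu\tau-0.15$, Eq.~\eqref{lower} gives
\begin{align}
\kappa'\ge\frac{mc^2}{30}\exp\left(-2\int_0^\tau E(s)\,ds\right).
\end{align}
So for every $\mu\tau\ge1$ the bound \eqref{main} is attained, including its prefactor, up to a numerical constant.

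Next choose $\epsilon=\exp(-2\mu\tau-\sqrt{\mu\tau})$. Now $\phi=c^2(N^2-1)/2$ and each of its derivatives are bounded in the strip uniformly in $c$, so the fields are post-Newtonian. Equation \eqref{lower} shows that for this class, in which the fields may depend on $c$, the number 2 in the exponent of Eq.~\eqref{mainPN} cannot be increased. Finally, with $\epsilon=\exp(-\sqrt{\mu\tau})$ the derivatives are uniformly bounded on the real axis alone. Smoothness in time is therefore not enough for an exponential bound.

\section{Gravitomagnetic physical effects}

In the post-Newtonian regime the gravitomagnetic field affects only the constant in Eq.~\eqref{mainPN}. A strong field changes the exponent of our bound. To see how, we fix $c$ and fields obeying (i), and let the mass be large. At $z=t-is$ define
\begin{align}
n=\re N^2,\qquad a^{jl}=\re(N^2\gamma^{jl}),\qquad \vec w=\frac{\re\vec h}{c},\qquad
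\nu(s)^2=\inf_{t,\vec x}\ n\,(1-\vec w\cdot a^{-1}\vec w).\label{nu}
\end{align}
We suppose that $n$, the matrix $a$, and $\nu^2$ are uniformly positive for $0\le s\le\tau$.

Put $\vec\xi=c\vec pf$ and $\zeta=\mu f$. Apart from terms bounded by a constant times $\|\Lambda f\|\,\|f\|\le\mu^{-1}\|\Lambda f\|^2$, the left side of Eq.~\eqref{gap} is the integral over space of
\begin{align}
\vec\xi^{\,*}\!\cdot a\vec\xi+n|\zeta|^2-\left|\vec w\cdot\vec\xi\pm\frac{E}{\mu}\zeta\right|^2
\ge\left(1-\vec w\cdot a^{-1}\vec w-\frac{E^2}{n\mu^2}\right)\left(\vec\xi^{\,*}\!\cdot a\vec\xi+n|\zeta|^2\right),
\end{align}
where we used the Schwarz inequality. For any $0<\delta<1$ and large $\mu$, the assumptions therefore hold with $E=(1-\delta)\mu\nu(s)$, and with $M$ and $\eta$ independent of $\mu$. Since $\Gamma$ does not depend on $\delta$, Eq.~\eqref{main} gives
\begin{align}
\limsup_{m\to\infty}\ \frac{\ln\sup_t\|\Gamma(t)\|}{mc^2}\le-2\int_0^\tau\nu(s)\,ds.\label{strong}
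\end{align}
On the real axis the expression minimized in Eq.~\eqref{nu} is $N^2-\gamma_{jl}h^jh^l/c^2=g_{00}$. So the gap is the rest energy reduced by the gravitational redshift and by frame dragging, and it closes at an ergosurface. Whenever $g_{00}$, $N$ and $\gamma$ are uniformly positive, Eq.~\eqref{strong} holds with a negative right side for sufficiently small $\tau$, however strong the field.

As an illustration take a model field with $N=1$, $\gamma_{jl}=\delta_{jl}$ and an oscillating gravitomagnetic potential $\vec h=\vec h_0(\vec x)\cos\omega t$. The profile is smooth, with bounded derivatives and $\sup|\vec h_0|=\beta c<c$, but is otherwise arbitrary. Then $\nu^2=1-\beta^2\cosh^2\omega s$, and $\tau$ may be taken as close as we wish to the zero of $\nu$. The exponent of the bound approaches
\begin{align}
\frac{2mc^2}{\omega}\int_0^{\operatorname{arccosh}(1/\beta)}\sqrt{1-\beta^2\cosh^2x}\,dx
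=\frac{2mc^2}{\omega}\left[\ln\frac4\beta-1+o(1)\right],
\end{align}
where the last form holds as $\beta\to0$. Creating a pair takes $2mc^2/\omega$ quanta of the field, and in the bound each costs a factor of about $0.68\beta$. This is a gravitomagnetic analog of the multiphoton law for a uniform alternating electric field \cite{BI}, here proved as an upper bound with no spatial symmetry.

For a rough idea of the numbers take $\omega=10^2$ rad/s. A helium atom then has $2mc^2/\omega\approx10^{23}$, while a hypothetical boson of rest energy $10^{-12}$ eV has $2mc^2/\omega\approx30$. We have not evaluated the prefactor, so these figures only indicate the scale of the exponent. They suggest that for atoms the accuracy of a gravitomagnetic prediction is set by where Eq.~\eqref{Hexp} is truncated, and that a failure of the one-particle description could matter only for extremely light particles or near an ergoregion.

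\section{Summary and Conclusions}

For fields that are analytic in time and leave an energy gap, we have reduced the Klein-Gordon equation to a pair of Schroedinger equations with self-adjoint Hamiltonians and an exponentially small coupling. The reduction holds for strong fields and all momenta, and the one-particle equation is accurate for exponentially long times. Its expansion reproduces the gravitomagnetic coupling of Adler and Chen. The remaining coupling cannot in general be removed, since resonant fields create pairs at the rate given by our bound.

\end{document}
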